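\documentclass{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\struct}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\appsymb}{$\bigstar$}
\DeclareMathOperator{\gap}{gap}

\title{How Much Must a Proportional Committee Change\\ When Votes Change?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sequences of approval-based committee elections in which at most~$\Delta$ of the $n$~agents change their ballots between two stages. Every committee has $k$~members and must be proportional for its own stage. We determine, up to at most one logarithmic factor, how many members have to be replaced per stage \emph{in the worst case}.
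For justified representation and its strengthening PJR+, the answer is $\Theta(\min\{k,\lceil k^2\Delta/n\rceil\})$ if the profiles are known in advance, and an online algorithm loses only a factor $O(\log k)$. In particular, one replacement per changed ballot suffices in a large electorate.
If the quota is relaxed by any fixed factor $1+\eps$, then the answer drops to $\Theta(\lceil k\Delta/n\rceil)$, and this holds even for EJR+. Online, one logarithmic factor is then unavoidable; it suffices for PJR+, and two suffice for EJR+.
All our algorithms are deterministic and run in polynomial time, and their guarantees do not depend on the number of candidates.
\end{abstract}

\section{Introduction}

A committee that serves for a long time faces two demands. It should represent the electorate as it is now, and it should not be rebuilt whenever a few agents change their minds. The standard proportional rules meet only the first. Under Proportional Approval Voting (PAV) or Phragm\'en's sequential rule, one additional approval can replace every member~\cite{FGK}.

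Bredereck, Fluschnik, and Kaczmarczyk~\cite{BFK} made the second demand a hard constraint. In their multistage model, each committee must be good for its own profile, and any two consecutive committees must be close. They measure quality by the plurality score and classify the complexity of deciding whether such a sequence exists. They also observe that no reasonable online guarantee is possible if profiles change arbitrarily, and they suggest bounding the difference between consecutive profiles.

We take up this suggestion for proportional representation. A proportional committee exists in every single stage, so the basic question is quantitative: \emph{if few votes change per stage, how few replacements per stage suffice to be proportional at all times?}

It is not clear that any nontrivial bound exists. To make room for a group that has just earned a seat, some member must leave. This can give several other groups a claim, and serving those can create yet more claims. In fact, a proportional committee may share at most one member with every other proportional committee of the same election~\cite{DFPS}. We show that such traps can always be avoided, even without knowing the future, and we determine the necessary rate of replacements.

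\subsection{Model and Examples}

There are $n$~agents, a set~$C$ of candidates, and a committee size~$k\le|C|$. A \emph{profile} assigns to every agent a ballot, the set of candidates she approves. For an integer $1\le\Delta\le n$, a sequence of profiles is \emph{$\Delta$-bounded} if consecutive profiles differ in at most~$\Delta$ ballots. A ballot that changes may change arbitrarily. We write $H_j=\sum_{i=1}^j1/i$.

We use the following axioms~\cite{ABC,BP}. Let $\alpha\ge1$, let $X\subseteq C$, and let $j\ge1$ be an integer. A group of agents \emph{has a claim of level~$j$} if it has at least $\alpha jn/k$ members and they all approve a common candidate outside~$X$. The set~$X$ satisfies
\begin{itemize}
\item \emph{$\alpha$-EJR+} if, for all~$j$, every group with a claim of level~$j$ contains an agent who approves at least $j$~members of~$X$;
\item \emph{$\alpha$-PJR+} if, for all~$j$ and every group with a claim of level~$j$, at least $j$~members of~$X$ are approved by some agent of the group;
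\item \emph{$\alpha$-JR} (justified representation) if this holds for $j=1$.
\end{itemize}
Each axiom implies the next, and each is preserved when~$X$ grows. We omit~$\alpha$ if $\alpha=1$. Our problem is the following.

\medskip
\noindent\textsc{Multistage Proportional Committees}\\
\textbf{Input}: A $\Delta$-bounded sequence $(P_1,\dots,P_\tau)$ of profiles and a committee size~$k$.\\
\textbf{Task}: Find committees $C_1,\dots,C_\tau$ of size~$k$ such that each~$C_t$ satisfies a given axiom for~$P_t$ and the \emph{turnover} $\max_t|C_{t+1}\setminus C_t|$ is small.
\medskip

\noindent
Turnover~$r$ corresponds to the bound $\ell=2r$ on symmetric differences in~\cite{BFK}. An \emph{offline} algorithm sees the whole sequence. An \emph{online} algorithm knows~$\Delta$ and chooses~$C_t$ after seeing only $P_1,\dots,P_t$. In both cases we may leave seats empty.

\begin{observation}\label{obs:pad}
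Sets $X_1,\dots,X_\tau$ with $|X_t|\le k$ and $|X_{t+1}\setminus X_t|\le r$ can be extended online to committees $C_t\supseteq X_t$ of size~$k$ with turnover at most~$r$.
\end{observation}

\noindent
Indeed, add $X_{t+1}\setminus C_t$ to~$C_t$ and evict equally many members outside~$X_{t+1}$.

A \emph{vote} is an agent together with a maximal interval of stages in which her ballot is constant. The vote is \emph{alive} in this interval and \emph{born} in its first stage. Thus $n$~votes are alive in each stage, and at most~$\Delta$ of them are exchanged between stages. An \emph{electorate} is a set of votes. For $\alpha=1+\eps$ we put
\[
 \mu=\frac{k\Delta}{n},\qquad
 \Lambda=1+\ln\min\Big\{k,\frac n\Delta\Big\},\qquad
 \gamma=\frac{(1+\eps)n}{k}-\frac{n}{k+1}=\frac nk\Big(\eps+\frac1{k+1}\Big).
\]
Here $\mu$ is the change per stage measured in seats, and $\gamma$ is the distance between our quota and the Droop quota. Two scenarios show why we want a bound for every stage, and not just on average.

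\paragraph{Validator Elections.}
Some blockchains regularly elect their validators from approval ballots. Few ballots change between elections, and only a limited number of new validators can be brought into service at once.

\paragraph{Digest of a Debate.}
A participation platform displays $k$~statements that represent the opinions of its users. The digest should follow the debate, but a reader who returns after an hour should still recognize it.

\subsection{State of the Art and Our Contributions}

Multistage optimization goes back to~\cite{EMS,GTW} and was brought to committee elections in~\cite{BFK}. Zech et al.~\cite{ZBET} consider two stages under a fixed voting rule. The \emph{robustness level} of a rule~\cite{BFKNST} is the number of replacements that a minimal change of the profile can force. It equals~$k$ for PAV, sequential PAV, and Phragm\'en's rule~\cite{FGK}. Dong and Peters~\cite{DP} maintain proportionality when candidates, rather than votes, come and go.

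Three works are closest to ours. Kraiczy and Elkind~\cite{KE} show that a committee found by local search for PAV stays proportional while a fraction of order $1/k^2$ of the agents is added or removed. This postpones the next repair but does not bound its size. Kehne, Schmidt-Kraepelin, and Sornat~\cite{KSS} design randomized EJR+ rules whose output distribution moves by $\widetilde O(k^3/n)$ in total variation when one ballot changes, or by $\widetilde O(k^2/n)$ with a relaxed quota. They derive dynamic rules that make few replacements in expectation. Dong, Frank, Peters, and Suksompong~\cite{DFPS} connect committees of one fixed profile by single swaps. They connect any two JR committees through $2$-JR committees, any two EJR committees through $4$-EJR committees, and ``affordable'' JR committees through JR committees. For changing votes, we know of no earlier nontrivial bound that holds in every stage.

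Our proofs use several known ideas: paying for candidates from equal budgets~\cite{PS}, the Greedy Justified Candidate Rule (GJCR) of Brill and Peters~\cite{BP}, local search for PAV~\cite{AEH}, spreading a rebuild over many updates~\cite{Ove}, and the harmonic upper and lower bounds for the cup game~\cite{DS,BFCK}.

\begin{table}[t]
\centering
\begin{tabular}{lccl}
\toprule
Axiom & Offline & Online & Upper bound\\
\midrule
JR, PJR+ & $\Theta(k\mu)$ & $\Omega(k\mu)$,\ \ $O(k\mu\Lambda)$ & Theorem~\ref{thm:pjr}\\
$(1+\eps)$-JR, $(1+\eps)$-PJR+ & $\Theta(\mu)$ & $\Theta(\mu\Lambda)$ & Theorem~\ref{thm:pjr}\\
$(1+\eps)$-EJR+ & $\Theta(\mu)$ & $\Omega(\mu\Lambda)$,\ \ $O(\mu\Lambda\log k)$ & Theorem~\ref{thm:ejr}\\
\bottomrule
\end{tabular}
\caption{The best turnover that a deterministic algorithm can guarantee, where $\mu=k\Delta/n$ and $0<\eps\le1/18$ is fixed. All entries are rounded up and capped at~$k$. The lower bounds (Theorems~\ref{thm:offlb} and~\ref{thm:onlb}) assume $k\ge17$, $n\ge k(k+1)$, and sufficiently many candidates.}
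\label{tab:results}
\end{table}

\paragraph{Our Contributions.}
Table~\ref{tab:results} gives an overview. All offline bounds are tight, and all online bounds are tight up to one logarithmic factor. Exact proportionality is expensive: changing about nine seats' worth of ballots can force half of the committee out. Yet this rate is essentially the only obstacle for PJR+. As a consequence, we obtain a proportional rule with robustness level one in large electorates (Corollary~\ref{cor:robust}).

Our technically main result is that an arbitrarily small relaxation of the quota makes even EJR+ as stable as one could hope. If a $\delta$-fraction of the votes changes per stage, then it suffices to replace an $O(\delta)$-fraction of the committee, rounded up, and up to logarithmic factors this can be done online. We do not settle the worst-case turnover of \emph{exact} EJR+; see Section~\ref{sec:conclusion}.

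Proofs of statements marked with~\appsymb{} are in the appendix.

\section{Limits of Stability}\label{sec:limits}

We begin with two lower bounds. They concern JR and hence apply to all three axioms. The first one holds even if the whole sequence is known.

\begin{theorem}\label{thm:offlb}
Let $k\ge17$, $n\ge k(k+1)$, and $0\le\eps\le1/18$. There is a $\Delta$-bounded sequence over $O(k^2)$ candidates for which every sequence of $(1+\eps)$-JR committees has turnover at least $\min\{k/2,\ \Delta/(36\gamma)\}$.
\end{theorem}

\begin{proof}
Our assumptions give $1\le\gamma\le n/(9k)$. Let $Q=\lceil(1+\eps)n/k\rceil$, $d=\lceil8\gamma\rceil$, and $h=\lfloor3(k+1)/4\rfloor$. Then $d\le9\gamma\le Q$ and $3k/4\le h\le k$.

\struct{Construction.}
Form $k+1$ \emph{blocks} of $Q-d$ agents each and $h$~\emph{swing groups} of $d$~agents each. The number of agents needed is
\[
 (k+1)Q-(k+1-h)d\le(k+1)(Q-2\gamma)\le n+(k+1)(1-\gamma)\le n.
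\]
All other agents have empty ballots. For each block~$i$ and swing group~$s$ there are two candidates $x_{i,s}$ and~$y_{i,s}$. Block~$i$ always approves exactly the candidates with first index~$i$. In the first profile, swing group~$s$ approves $x_{i,s}$ for all~$i$. In the last profile, it approves $y_{i,s}$ for all~$i$ instead. We change $\Delta$~ballots at a time, which takes $\lceil hd/\Delta\rceil\le\max\{1,18k\gamma/\Delta\}$ steps.

\struct{Correctness.}
For some~$i$, the first committee contains no candidate with first index~$i$. For each~$s$, block~$i$ and swing group~$s$ together are $Q$~agents who approve~$x_{i,s}$. So the committee contains some~$x_{i',s}$. Hence it contains at least~$h$ of the $x$-candidates, and at most $k-h$ of the $y$-candidates. Symmetrically, the last committee contains at least~$h$ of the $y$-candidates. Thus at least $2h-k\ge k/2$ candidates enter along the sequence.
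\end{proof}

\noindent
For $\eps=0$ we have $\Delta/\gamma=(k+1)\mu$, and for fixed $\eps>0$ we have $\Delta/\gamma=\Theta(\mu)$. An online algorithm has a further difficulty: many groups can approach the quota together, and it cannot tell which of them will reach it.

\begin{theorem}[\appsymb]\label{thm:onlb}
Let $\alpha\ge1$ and $|C|\ge k+n$. If a deterministic online algorithm maintains $\alpha$-JR with turnover at most $r\ge1$ on all $\Delta$-bounded sequences, then
\[
 r>\min\bigg\{\frac\Delta4,\ \frac{\Delta\lfloor\log_2(n/\Delta)\rfloor}{8\lceil\alpha n/k\rceil}\bigg\}.
\]
\end{theorem}

\noindent
If $n\ge k(k+1)$, then $\Delta\ge k\mu\ge\mu\Lambda$. So the two theorems together give all lower bounds of Table~\ref{tab:results}.

\section{Small Turnover at the Exact Quota}\label{sec:pjr}

Our first algorithm matches Theorem~\ref{thm:offlb} for the whole range of~$\eps$, including $\eps=0$.

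\begin{theorem}\label{thm:pjr}
Let $0\le\eps\le1$ be rational. On $\Delta$-bounded sequences, $(1+\eps)$-PJR+ can be maintained deterministically and in polynomial time
(i)~offline with turnover at most $\lceil12\Delta/\gamma\rceil$, and
(ii)~online with turnover at most $\lceil12\Lambda\Delta/\gamma\rceil$.
\end{theorem}

\noindent
Votes buy members, and all members are put up for re-election in turn. While a member is up for re-election, it keeps its seat but its payments are refunded. So its successors can be bought at leisure. This needs no extra seat: as long as a successor is affordable, there is room for the old member.

For the online bound we need the averaging argument of the cup game~\cite{DS,BFCK} in a form that allows overlapping cups. We will use it again in Section~\ref{sec:ejr}.

\begin{lemma}\label{lem:cups}
Let nonnegative numbers $M_1,M_2,\dots$ evolve over $b$~stages. Each stage consists of an update, which raises each~$M_j$ by at most~$h_j$, followed by $r$~steps. Suppose that every step satisfies $M_{j+1}^{\mathrm{before}}\ge(1+1/j)M_j^{\mathrm{after}}$ for all~$j$. Then
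\[
 M_1^{\mathrm{end}}\le\frac{M_{br+1}^{\mathrm{start}}}{br+1}+\sum_{i=1}^b\frac{h_{ir+1}}{ir+1}.
\]
\end{lemma}

\begin{proof}
Follow the ratio $M_j/j$ backwards in time. Start with $j=1$ and raise~$j$ by one whenever a step is undone. Undoing a step does not decrease the ratio. The $i$th update from the end is undone when $j=ir+1$, and this decreases the ratio by at most $h_j/j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pjr}]
Let~$r$ be the claimed turnover. If $r>k$, then we run GJCR, which satisfies EJR+~\cite{BP}, afresh in each stage. So let $r\le k$ and put
\[
 q=(1+\eps)n/k,\qquad p=q-\gamma/2,\qquad s=\lfloor k/r\rfloor+1\le2k/r .
\]
Online, a vote is \emph{active} while it is alive. Offline, it is active in stage~$t$ if it is alive in one of the stages $t,\dots,t+s$. This is the only other difference between the two algorithms.

\struct{Algorithm.}
We keep a set~$F$ of \emph{funded} candidates and at most one \emph{outgoing} candidate $d\notin F$. Together they form the set~$X$. Every $c\in X$ has a nonnegative payment vector~$\pi_c$, which is supported on votes approving~$c$ and has sum between $p$ and~$q$. The \emph{free money} and the \emph{idle money} of a vote~$v$ are
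\[
 f(v)=1-\sum_{c\in F}\pi_c(v)\ \ge0\qquad\text{and}\qquad g(v)=\max\{0,\ f(v)-\pi_d(v)\},
\]
where $g=f$ if there is no outgoing candidate. For a candidate~$c$, let $f(c)$ and~$g(c)$ be the sums over the active votes approving~$c$.

The algorithm works in \emph{rounds}. At the start of a round there is no outgoing candidate, and all members of~$F$ are marked. We then repeatedly execute the first applicable step below. Candidates put into~$F$ are unmarked.
\begin{enumerate}
\item \emph{Urgent purchase.} If some $c\notin X$ has $g(c)\ge p$, then put one with the largest~$g(c)$ into~$F$. Charge $\min\{g(c),q\}$ to the idle money of its active supporters.
\item \emph{Regular purchase.} If some $c\notin X$ has $f(c)\ge p$, then put it into~$F$. Charge~$p$ to the free money of its active supporters.
\item \emph{Release.} If there is an outgoing candidate~$d$, then delete~$\pi_d$. If $f(d)\ge p$, then put~$d$ back into~$F$, charging~$p$ as in a regular purchase; otherwise $d$~leaves~$X$. Next, if $F$~has a marked member, then make one such member outgoing, keeping its payment vector. If not, then the round ends.
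\end{enumerate}
Each stage begins with an update of the set of active votes. It then continues the current round, or starts a new one if the last round has ended. The stage ends, with output~$X$, when the round ends or when the next step would be the $(r+1)$st purchase of the stage. Stage~1 starts from $X=\emptyset$ and has no limit on purchases.

Only purchases bring new candidates into~$X$. By Observation~\ref{obs:pad}, it remains to show that each output has size at most~$k$ and satisfies the axiom.

\struct{Size and Running Time.}
We claim that $|F|<k$ whenever a step could put a candidate into~$F$. Consider the first moment at which this fails. Until then $|F|\le k$. Candidates purchased in a round stay in~$F$ for the rest of that round, and every stage of a round but the last has $r$~purchases. So every round so far spans at most~$s$ stages.

All members of~$F$ received their payments in the current or the previous round. The votes that were active in these two rounds are each alive somewhere in a window of $3s$~stages. Hence there are at most
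\[
 n+3s\Delta\le n+6k\Delta/r\le n+k\gamma/2<(k+1)p
\]
of them. They cannot pay at least~$p$ for each of $k+1$ funded candidates, which proves the claim.

At the end of a stage, either $X=F$, or a purchase is possible and thus $|F|\le k-1$. In both cases $|X|\le k$. A round has at most $2k+1$ steps. If we charge supporters one after another, then all amounts are integer combinations of $1$, $p$, and~$q$. So the running time is polynomial.

\struct{Proportionality.}
Suppose that a set~$S$ of at least $jq$~alive votes approves $c\notin X$, and that at most $j-1$ members of~$X$ are approved by votes in~$S$. Then
\[
 \sum_{v\in S}g(v)\ge\sum_{v\in S}\Big(1-\sum_{c'\in X}\pi_{c'}(v)\Big)\ge jq-(j-1)q=q .
\]
So it suffices to show that, at the end of each stage, the alive supporters of every $c\notin X$ have idle money less than~$q$.

Call a state \emph{calm} if $g(c)<p$ for all $c\notin X$. Purchases enlarge~$X$ and never increase idle money. Moreover, every release ends in a calm state. Indeed, once~$d$ has been dealt with, we have $X=F$ and $g(c)=f(c)<p$ for all $c\notin X$. Making a member outgoing then changes neither $X$ nor~$g$.

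\emph{(i)} Consider the end of stage~$t$. Rounds span at most $s$~stages and end with a release, so the latest release happened in stage $t-s$ or later. All votes alive in stage~$t$ were active at that release. Hence those approving a given $c\notin X$ had idle money less than~$p$ then, and it has not increased since.

\emph{(ii)} Suppose that $g(c)\ge q$ for some $c\notin X$ at the end of a stage. Go back to the last calm state; one exists since stage~1 ends with a release. Steps lead from calm states to calm states, so this state is followed by an update. From then on, there are $b\ge1$ stages that each consist of an update and exactly $r$~urgent purchases. They belong to one round, so $b\le k/r$.

Let~$M_j$ be the largest total amount that the active votes can pay from their idle money towards a list of $j$~candidates outside~$X$, repetitions allowed, if votes pay only for approved candidates and each list entry receives at most~$q$. An update raises~$M_j$ by at most~$\Delta$. An urgent purchase charges exactly $M_1^{\mathrm{before}}$, and this payment can be combined with any payments that are feasible afterwards. Since $M_j^{\mathrm{after}}\le M_j^{\mathrm{before}}\le jM_1^{\mathrm{before}}$, we get
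\begin{equation}\label{eq:step}
 M_{j+1}^{\mathrm{before}}\ge M_1^{\mathrm{before}}+M_j^{\mathrm{after}}\ge(1+1/j)M_j^{\mathrm{after}} .
\end{equation}
We have $M_j/j<p$ in the calm state and $M_1=q$ at the end. So Lemma~\ref{lem:cups} gives $\gamma/2=q-p<\Delta H_b/r$. As $\gamma\le2n/k$, we have $b\le k/r\le\min\{k,n/\Delta\}$ and thus $H_b\le\Lambda$. Hence $\Delta H_b/r\le\gamma/12$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:robust}
For $n\ge12k(k+1)(1+\ln k)$, there is an anonymous and neutral irresolute rule satisfying PJR+ with the following property. If $W$~is a winning committee and one ballot changes, then some committee that differs from~$W$ in at most one member wins afterwards.
\end{corollary}

\begin{proof}
Take the online algorithm with $\eps=0$ and $\Delta=1$, so that $r=1$. Its analysis holds however its choices are made. Let a committee win for a profile~$P$ if some run, with some choices, outputs it at the end of a $1$-bounded sequence ending in~$P$. When a ballot changes, continue that run for one stage.
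\end{proof}

\section{Small Turnover for Extended Representation}\label{sec:ejr}

Payments that merely respect budgets do not yield EJR+. Agents may have spent all their money as members of small groups when they become part of a large one. Serving the large group then takes money away from other members, whose departure creates further claims. A small relaxation of the quota lets us control these cascades.

\begin{theorem}\label{thm:ejr}
Fix a rational $0<\eps\le1$. There is a constant $c_\eps=2^{O(\eps^{-2}\log(2/\eps))}$ such that, on $\Delta$-bounded sequences, $(1+\eps)$-EJR+ can be maintained deterministically and in polynomial time
(i)~offline with turnover at most $c_\eps(1+\mu)$, and
(ii)~online with turnover at most $c_\eps(1+\mu\Lambda H_k)$.
\end{theorem}

\noindent
We treat claims of low level by a recursion of constant depth and claims of high level by local search on a nearly concave objective. We then combine the two. Throughout, let
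\[
 \eta=\eps/20,\qquad L=\lceil16/\eta^2\rceil,\qquad K=k/(1+13\eta),\qquad w=K/n .
\]
We may assume $K\ge L/\eta$, since otherwise $k\le c_\eps$ and we can run GJCR in each stage. Every vote has weight~$w$. Let $u_v(X)$ be the number of members of~$X$ that the vote~$v$ approves. The \emph{demand} of an electorate~$E$ for~$c$ at level~$j$ is
\[
 D_j^E(c,X)=w\cdot|\{v\in E\mid v\text{ approves }c\text{ and }u_v(X)<j\}| .
\]
We call~$X$ \emph{fair for~$E$ at level~$j$} if $D_j^E(c,X)<j$ for all $c\notin X$. We call~$X$ \emph{nearly fair for~$E$} if $D_j^E(c,X)<(1+\eta)j$ for all $c\notin X$ and all~$j$. Both properties are preserved when $X$~grows or $E$~shrinks.

\subsection{Claims of Low Level}

A \emph{$j$-run from~$Z$ for~$E$} repeatedly adds to~$Z$ a new candidate whose current demand at level~$j$ is at least~$j$, until the set is fair at level~$j$. A \emph{$j$-completion of~$Z$ for~$E$} is the result of a $j$-run, a $(j-1)$-run, and so on down to a $1$-run; we store these runs with it. The $0$-completion of~$Z$ is~$Z$. In other words, we run GJCR from~$Z$, starting at level~$j$.

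Fix an electorate~$\widehat E$ with $w|\widehat E|\le2K$. Put $\kappa_0(Z)=|Z|$ and, for $j\ge1$,
\[
 \kappa_j(Z)=|Z|+w\sum_{v\in\widehat E}\max\{0,\ 1-u_v(Z)/j\}.
\]
Then $\kappa_{j-1}\le\kappa_j$, and adding a candidate raises~$\kappa_j$ by at most one. Adding a new candidate whose demand at level~$j$ is at least~$j$ lowers the second summand by at least one. So a $j$-run for a subset of~$\widehat E$ has length at most~$2K$.

Call a list~$Y$ of candidates \emph{$j$-justified over~$Z$} if every entry~$c$ satisfies $D_j^{\widehat E}(c,Z\cup Y_{<c})\ge j$, where $Y_{<c}$ consists of the earlier entries. By the same argument, such a list satisfies
\begin{equation}\label{eq:justified}
 \kappa_j(Z\cup Y)\le\kappa_j(Z).
\end{equation}
A list remains justified if we delete entries or shrink~$Z$. This lets us exchange a run piece by piece without paying for the old and the new run at once.

\begin{lemma}\label{lem:low}
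Let $j\ge0$ and $\sigma\ge1$ be integers, let $E,E'\subseteq\widehat E$, and let $Z,Z'\subseteq C$. Given a $j$-completion~$X_0$ of~$Z$ for~$E$, one can compute sets $X_1,\dots,X_N$ with $N\le(12K/\sigma+8)^j$ such that
\begin{itemize}
\item[(a)] $X_N$ is a $j$-completion of~$Z'$ for~$E'$,
\item[(b)] every~$X_i$ is fair for $E\cap E'$ at the levels $1,\dots,j$, and
\item[(c)] $|Z\cup Z'\cup X_{i-1}\cup X_i|\le\kappa_j(Z\cap Z')+|Z\triangle Z'|+2j\sigma$ for all $1\le i\le N$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on~$j$. For $j=0$, take $X_1=Z'$. Let $j\ge1$.

\struct{Exchanging Level~$j$.}
We maintain a list~$Y$. Initially it is the $j$-run of~$X_0$, and its entries are called \emph{old}. Put $U_0=Z\cup Y$ and $U_1=Z'\cup Y$. Given $U_i=Z'\cup Y$ with $i\ge1$, we proceed as follows.
\begin{itemize}
\item If $U_i$ is not fair for~$E'$ at level~$j$, then append to~$Y$ the first $\sigma$~entries of a $j$-run from~$U_i$ for~$E'$, or the whole run if it is shorter.
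\item Otherwise, if $Y$ has old entries, then delete $\sigma$~of them, or all if there are fewer.
\item Otherwise, stop and put $h=i$.
\end{itemize}
In the first two cases, let $U_{i+1}=Z'\cup Y$ for the new list~$Y$.

At all times, $Y$~is $j$-justified over $Z\cap Z'$. In the end it consists of all appended entries. Deleting old entries has only raised their demands, and $U_h$~is fair at level~$j$. So the final list is a $j$-run from~$Z'$ for~$E'$. In particular, at most~$2K$ entries are appended.

There are at most $2K/\sigma+1$ deletion steps, and at most $2K/\sigma$ steps append $\sigma$~entries. Each step that appends fewer is followed by a deletion step or by the stop. Hence $h\le6K/\sigma+4$.

Let the \emph{guard}~$B_i$ be the last set among $U_1,\dots,U_i$ that is fair for~$E'$ at level~$j$, or~$U_0$ if there is none. Every guard is fair for $E\cap E'$ at level~$j$. Between $B_i$ and~$U_i$, only the first step can remove candidates: it is a deletion step or the switch from $Z$ to~$Z'$. Therefore,
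\begin{equation}\label{eq:guard}
 \text{all but at most $\sigma$ members of $B_i$ lie in $U_i\cup(Z\setminus Z')$.}
\end{equation}

\struct{Updating the Lower Levels.}
The set~$X_0$ is a $(j-1)$-completion of~$U_0$ for~$E$. For $i=1,\dots,h$, we apply the induction hypothesis to turn the current $(j-1)$-completion of~$U_{i-1}$ into one of~$U_i$. We use the electorates $(E,E')$ for $i=1$ and $(E',E')$ for $i\ge2$. We add~$B_{i-1}$ to all sets of the $i$th call, including its starting set. We concatenate the resulting sequences and finish with the completion of~$U_h$ itself.

The sequence starts with~$X_0$, as $B_0\subseteq X_0$, and it satisfies~(a). Property~(b) holds at level~$j$ because of the guards, and at lower levels by induction. Each call contributes at most one step more than its own length. This gives $N\le2h(12K/\sigma+8)^{j-1}$, which is within the claimed bound.

\struct{Size.}
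Either $B_i=B_{i-1}$, or $B_i=U_i$ is contained in the completion of~$U_i$. So the step that follows a call only deletes candidates, and it suffices to check~(c) within each call.

For $i=1$, the set $U_0\cup U_1$ contains $Z\cup Z'\cup B_0$, and $|U_0\triangle U_1|\le|Z\triangle Z'|$. The set $U_0\cap U_1$ is the union of $Z\cap Z'$ and the initial list. So $\kappa_{j-1}(U_0\cap U_1)\le\kappa_j(Z\cap Z')$ by~\eqref{eq:justified}, and (c) follows from the induction hypothesis.

For $i\ge2$, we have $|U_{i-1}\triangle U_i|\le\sigma$ and $U_{i-1}\cap U_i=Z'\cup Y$, where $Y$~is the shorter of the two lists. By~\eqref{eq:justified},
\[
 \kappa_{j-1}(U_{i-1}\cap U_i)\le\kappa_j\big((Z\cap Z')\cup Y\big)+|Z'\setminus Z|\le\kappa_j(Z\cap Z')+|Z'\setminus Z| .
\]
By induction, the union of $U_{i-1}$, $U_i$, and two consecutive sets of the call has size at most $\kappa_j(Z\cap Z')+|Z'\setminus Z|+(2j-1)\sigma$. By~\eqref{eq:guard}, adding $Z\cup Z'\cup B_{i-1}$ contributes at most $|Z\setminus Z'|+\sigma$ further candidates. This proves~(c).
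\end{proof}

\subsection{Claims of High Level}

The sequence of Lemma~\ref{lem:low} has length exponential in~$j$, so we use it only up to level~$L$. For higher levels we flatten the first $L$~weights of PAV and charge one unit per seat. Let
\[
 \varphi(u)=\sum_{i=1}^u\frac1{\max\{i,L\}},\qquad
 \Phi_E(T)=w\sum_{v\in E}\varphi(u_v(T))-|T|,\qquad
 \gap_E(T)=\max\Phi_E-\Phi_E(T).
\]
With sums over the votes $v\in E$ that approve~$c$, put
\[
 a_E(c,T)=\sum_v\frac{w}{\max\{u_v(T)+1,L\}},\qquad
 b_E(c,T)=\sum_v\frac{w}{\max\{u_v(T),L\}} .
\]
A \emph{move} adds some $c\notin T$, which changes~$\Phi_E$ by $a_E(c,T)-1$, or removes some $c\in T$, which changes it by $1-b_E(c,T)$. We call~$T$ \emph{$\beta$-stable for~$E$} if no move gains $\beta$ or more. A $\beta$-stable set can be reached from~$T$ by at most $\gap_E(T)/\beta$ moves.

Let~$T$ be $\beta$-stable for~$E$, where $0<\beta\le1/2$. For $j\ge L$, every supporter of~$c$ with $u_v(T)<j$ contributes at least $w/j$ to $a_E(c,T)$. Hence
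\begin{equation}\label{eq:high}
 D_j^E(c,T)<(1+\beta)j\qquad\text{for all }c\notin T\text{ and }j\ge L .
\end{equation}
Moreover, every $T'\subseteq T$ satisfies
\begin{equation}\label{eq:funded}
 (1-\beta)|T'|\le\sum_{c\in T'}b_E(c,T)\le w\sum_{v\in E}\min\{1,u_v(T')/L\},
\end{equation}
and in particular $|T|\le2w|E|$. Because of the flattening, stable sets are almost globally optimal. After a small addition, this survives a change of a small constant fraction of the votes.

\begin{lemma}[\appsymb]\label{lem:gap}
Let $w|E\cup E'|\le2K$ and $w|E\triangle E'|\le K/L^2$. If $V$~is $(1/L)$-stable for~$E$ and $J$~is $(1/2)$-stable for $E'\setminus E$, then $|J|\le2K/L^2$ and $\gap_{E'}(V\cup J)\le16K/L$.
\end{lemma}

\subsection{Low and High Levels Combined}

Call a set \emph{settled for~$E$} if it is an $L$-completion for~$E$ of a set that is $(1/L)$-stable for~$E$. A settled set can be computed in polynomial time. The core of Theorem~\ref{thm:ejr} is that settled sets are linked by sequences of linear length that need few extra seats.

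\begin{proposition}\label{prop:transition}
There is a constant $\Gamma=2^{O(\eta^{-2}\log(1/\eta))}$ with the following property. Let $w|E\cup E'|\le(1+\eta)K$ and $w|E\triangle E'|\le K/L^2$. In polynomial time, a settled set for~$E$ can be turned into a settled set for~$E'$ by deletions and at most~$\Gamma K$ single insertions. All sets on the way are nearly fair for $E\cap E'$ and have size at most $(1+11\eta)K$.
\end{proposition}

\begin{proof}
Let the given set be a completion of the $(1/L)$-stable set~$V$, and let $\widehat E=E\cup E'$.

\struct{Construction.}
Compute a set~$J$ as in Lemma~\ref{lem:gap}. Starting from $V\cup J$, make moves that gain at least $1/L$ for~$E'$ until a $(1/L)$-stable set~$V'$ is reached. This takes at most $16K$ moves. Let $V_1=V\cup J,V_2,\dots,V_h=V'$ be snapshots, taken every $\lceil\eta K\rceil\le2\eta K$ moves and at the end. Then $h\le16/\eta+2$.

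Every snapshot has gap at most $16K/L$. So from~$V_i$ we reach a set~$T_i$ that is $\eta$-stable for~$E'$ by at most $16K/(\eta L)\le\eta K$ moves. Here $T_h=V'$. Put $T_0=V$. Since $|J|\le\eta K$, we have
\[
 |T_{i-1}\triangle T_i|\le4\eta K\qquad\text{for }1\le i\le h .
\]
For $i=1,\dots,h$, use Lemma~\ref{lem:low} with $j=L$ and $\sigma=\lfloor\eta K/L\rfloor\ge1$ to turn the current $L$-completion of~$T_{i-1}$ into one of~$T_i$. The electorates are $(E,E')$ for $i=1$ and $(E',E')$ afterwards. Add~$T_{i-1}$ to all sets of the $i$th call, and drop these additions when the call ends. To pass from one set to the next, first insert the new members one at a time, and then delete the old ones.

\struct{Correctness.}
The last set is settled for~$E'$. Every set of the $i$th call is nearly fair for $E\cap E'$. For levels up to~$L$ this is Lemma~\ref{lem:low}(b). For higher levels it is~\eqref{eq:high}, since $T_{i-1}$~is $\eta$-stable for $E$ or~$E'$. The same holds for the completions between the calls. Every set on the way contains one of these sets and is thus nearly fair as well.

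For the size, let $T'=T_{i-1}\cap T_i$. Applying~\eqref{eq:funded} to $T'\subseteq T_i$ gives $|T'|\le4K$ and
\[
 \kappa_L(T')=|T'|+w|\widehat E|-w\sum_{v\in\widehat E}\min\{1,u_v(T')/L\}\le w|\widehat E|+\eta|T'|\le(1+5\eta)K .
\]
By Lemma~\ref{lem:low}(c), all sets on the way have size at most $(1+5\eta)K+4\eta K+2L\sigma\le(1+11\eta)K$.

Finally, $K/\sigma\le2L/\eta$. So the calls have at most $h(24L/\eta+8)^L$ steps in total. Each of them takes polynomial time and has at most~$2K$ insertions.
\end{proof}

\noindent
An online algorithm cannot plan for votes that are not yet born. It serves recent votes separately, by sequential PAV on a few reserved seats.

\begin{proof}[Proof of Theorem~\ref{thm:ejr}]
We split the stages into consecutive \emph{epochs} $I_1,I_2,\dots$ of $s$~stages each, where $s$~is specified below. If $s=0$, then the claimed turnover is at least~$k$ for a suitable~$c_\eps$, and we run GJCR in each stage. So let $s\ge1$.

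We produce sets of size at most $(1+13\eta)K=k$ for which the demand of the alive votes for any non-member, at any level~$j$, is less than $(1+3\eta)j$. Such a demand corresponds to fewer than
\[
 (1+3\eta)(1+13\eta)\,jn/k\le(1+\eps)\,jn/k
\]
agents. So these sets satisfy $(1+\eps)$-EJR+, and Observation~\ref{obs:pad} finishes the proof.

\emph{(i)} Let $s=\lfloor n/(3L^2\Delta)\rfloor$. Let~$E_e$ consist of the votes that are alive somewhere in $I_{e-1}\cup I_e$, where epochs outside the sequence are empty. Then $|E_e\triangle E_{e+1}|\le2s\Delta$ and $|E_e\cup E_{e+1}|\le n+3s\Delta$, so Proposition~\ref{prop:transition} applies.

Start with a settled set for~$E_1$. During epoch~$e$, carry out the transition from $E_e$ to~$E_{e+1}$ with $\lceil\Gamma K/s\rceil\le1+6L^2\Gamma\mu$ insertions per stage. All votes alive in this epoch belong to $E_e\cap E_{e+1}$, so the current set is nearly fair for them.

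\emph{(ii)} Let $r=\lceil L^2\mu\Lambda H_k\rceil$ and $s=\lfloor\eta K/r\rfloor$. Then $s\Delta\le\eta n/L^2$. Now let~$E_e$ consist of the votes alive in the first stage of~$I_e$, and let $E_0=E_1$. Proposition~\ref{prop:transition} applies to $E_{e-1}$ and~$E_e$, and both are known when epoch~$e$ begins. Start with a settled set for~$E_0$. During epoch~$e$, carry out the transition from $E_{e-1}$ to~$E_e$ with $\lceil\Gamma K/s\rceil\le1+2\Gamma r/\eta$ insertions per stage.

In addition, epoch~$e$ builds a set~$W_e$, which is initially empty. Let~$N_e$ consist of the votes born so far in this epoch, excluding those born in stage~1, and let $\Psi(W)=w\sum_{v\in N_e}H_{u_v(W)}$. In each stage of the epoch, we first update~$N_e$. Then, $r$~times, we add to~$W_e$ a candidate that increases~$\Psi$ most, doing nothing if no increase is possible. Thus $|W_e|\le sr\le\eta K$.

Let~$M_j$ be the largest increase of $\Psi(W_e)$ that $j$~further candidates can achieve. It is zero before the epoch, and an update raises it by at most $w\Delta H_j\le\mu H_j$. As $\Psi$~is monotone and submodular, every greedy step satisfies~\eqref{eq:step}. We have $sr+1\le k$ and $s\le\min\{k,n/\Delta\}$. So, at the end of each stage of the epoch, Lemma~\ref{lem:cups} gives
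\[
 M_1\le\mu H_kH_s/r\le\mu H_k\Lambda/r\le1/L^2\le\eta .
\]
Every supporter $v\in N_e$ of $c\notin W_e$ with $u_v(W_e)<j$ contributes at least $w/j$ to the gain of~$c$. Hence $D_j^{N_e}(c,W_e)\le\eta j$.

In epoch~$e$ we output the union of the current set of the transition with $W_{e-1}$ and~$W_e$, where $W_0=N_0=\emptyset$. Its size is at most $(1+13\eta)K$. Every alive vote lies in $E_{e-1}\cap E_e$, in~$N_{e-1}$, or in~$N_e$. So each demand at level~$j$ is less than $(1+\eta)j+2\eta j$. The turnover is at most $1+2\Gamma r/\eta+r$.
\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}

The instability of the standard proportional rules is not a consequence of proportionality alone. An algorithm that remembers its past and prepares its replacements early can stay proportional while obeying a hard bound on every single change. The bound is governed by the quota: the exact quota costs a factor of order~$k$ over any fixed relaxation.

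\paragraph{Representation.}
For EJR+, our worst-case bounds need a relaxed quota. The relaxation may tend to zero: the proof of Theorem~\ref{thm:ejr} with $\eps=\Theta((\log k)^{-1/3})$ gives $(1+o(1))$-EJR+ with turnover $k^{o(1)}(1+\mu)$. It remains open whether exact EJR+ admits the bounds of Theorem~\ref{thm:pjr}. The obstacle in our approach is that each level of the recursion in Lemma~\ref{lem:low} holds some outgoing members, whereas the exact quota leaves room for only one.

\paragraph{Offline versus online.}
For $(1+\eps)$-PJR+ and $\mu\ge1$, not knowing the future costs a factor $\Theta(\Lambda)$. Little foresight is needed to avoid this cost, since our offline algorithms look only $O(n/\Delta)$ stages ahead. We do not know whether the factor~$\Lambda$ is needed at the exact quota, or whether EJR+ needs the second logarithm.

\paragraph{Future work.}
The dependence of~$c_\eps$ on~$\eps$ is exponential, while Theorem~\ref{thm:offlb} demands only a linear one. Randomization might remove the online penalty against sequences that are fixed in advance. Finally, the core is now known to be nonempty~\cite{BGP}. How fast must core committees change?

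\appendix

\section{Additional Material for Section~\ref{sec:limits}}

\begin{proof}[Proof of Theorem~\ref{thm:onlb}]
Let $Q=\lceil\alpha n/k\rceil$ and $\lambda=\lfloor\log_2(n/\Delta)\rfloor$. Suppose that $r\le\Delta/4$ and $r\le\lambda\Delta/(8Q)$, where we may take~$r$ to be an integer. Put $h=\lfloor\Delta/(4r)\rfloor$. Then $h\ge\Delta/(8r)$ and hence $\lambda h\ge Q$.

Start with empty ballots. Call a candidate \emph{untouched} if it has not been in any committee so far. After stage~1 there are at least $n\ge2^{\lambda+1}r$ untouched candidates. We run phases $i=\lambda+1,\lambda,\dots,2$. Phase~$i$ starts with a pool of $2^ir$ untouched candidates. Each of them receives $h$~new supporters, namely agents with empty ballots who switch to approving only this candidate.

With $\Delta$~changes per stage, the phase takes $\lceil2^irh/\Delta\rceil\le2^{i-2}$ stages. So at most $2^{i-2}r$ candidates enter the committee, and we can choose $2^{i-1}r$ untouched members of the pool as the next pool. All phases together use fewer than $2^{\lambda+2}rh\le2^\lambda\Delta\le n$ agents.

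After the $\lambda$~phases, some untouched candidate has $\lambda h\ge Q$ supporters who approve nothing else. This violates $\alpha$-JR.
\end{proof}

\section{Additional Material for Section~\ref{sec:ejr}}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
By~\eqref{eq:funded}, we have $|J|\le2K/L^2$ and $|V|\le4K$. Let~$T^*$ maximize~$\Phi_{E'}$. It is $\beta$-stable for all $\beta>0$, so $|T^*|\le w|E'|\le2K$. Put $E^\circ=E\cap E'$. As $\varphi$~is increasing,
\begin{equation}\label{eq:split}
 \gap_{E'}(V\cup J)\le\big(\Phi_{E^\circ}(T^*)-\Phi_{E^\circ}(V)\big)+|J|+w\sum_{v\in E'\setminus E}\big(\varphi(u_v(T^*))-\varphi(u_v(J))\big).
\end{equation}

\struct{Common Votes.}
By concavity, $\varphi(u')-\varphi(u)\le(u'-u)/\max\{u+1,L\}$ for all integers $u,u'\ge0$. Hence
\[
 \Phi_{E^\circ}(T^*)-\Phi_{E^\circ}(V)\le\sum_{c\in T^*\setminus V}\big(a_{E^\circ}(c,V)-1\big)+\sum_{c\in V\setminus T^*}\big(1-a_{E^\circ}(c,V)\big).
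\]
For $c\notin V$ we have $a_{E^\circ}(c,V)\le a_E(c,V)<1+1/L$, so the first sum is at most $2K/L$. For $c\in V$ we have
\[
 a_{E^\circ}(c,V)\ge(1-1/L)\,b_{E^\circ}(c,V)\ge(1-1/L)^2-b_{E\setminus E'}(c,V).
\]
Moreover, $\sum_{c\in V}b_{E\setminus E'}(c,V)\le w|E\setminus E'|\le K/L^2$. So the second sum is at most $2|V|/L+K/L^2\le8K/L+K/L^2$.

\struct{New Votes.}
For $v\in E'\setminus E$, let $u=u_v(J)$, $x=u_v(T^*\setminus J)$, $z=\max\{u+1,L\}$, and $y_v=x/z$. Splitting the following sum at $i=z$ gives
\[
 \varphi(u_v(T^*))-\varphi(u)\le\sum_{i=u+1}^{u+x}\frac1{\max\{i,z\}}\le1+\ln(1+y_v)\le1+\sqrt{y_v}.
\]
As $J$~is $(1/2)$-stable, we have $w\sum_vy_v=\sum_{c\in T^*\setminus J}a_{E'\setminus E}(c,J)\le3K$. By the Cauchy--Schwarz inequality, the last term of~\eqref{eq:split} is at most
\[
 K/L^2+\sqrt{(K/L^2)\cdot3K}\le K/L^2+2K/L .
\]
Altogether, $\gap_{E'}(V\cup J)\le12K/L+4K/L^2\le16K/L$.
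\end{proof}

\end{document}
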